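\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Exact Periodic Orbit Quantization by Borel Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Selberg product over local eigenvalues of Vattay and Rosenqvist is an
asymptotic statement. We prove that it is an identity, at every $\hbar>0$, for
polynomial kicked maps in the horseshoe regime, including all hyperbolic
horseshoes of the Hamiltonian H\'enon map. Each local determinant is the Borel
sum of its $\hbar$ expansion, and for small $\hbar$ so is each local eigenvalue.
For the H\'enon map with $a>8+4\sqrt2$ the summation is uniform in the orbit,
and for small $\hbar$ finitely many Borel summed zeta functions give all
resonances in a prescribed disk exactly.
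\end{abstract}
\maketitle

The Gutzwiller trace formula \cite{Gutzwiller} and the Gutzwiller--Voros product
\cite{Voros} relate the spectrum of a chaotic system to its periodic orbits at
leading order in $\hbar$. Gaspard and Alonso computed the next order \cite{GA}.
Vattay and Rosenqvist \cite{VR} organized all orders into a Selberg product, to
which each orbit contributes the eigenvalues of a local problem. These
eigenvalues are formal power series, and the product is meant asymptotically.
Later work identified the series with quantum Birkhoff normal forms \cite{BNF},
related cycle expansions to exact multiple scattering determinants
\cite{Wirzba}, reduced resonance problems to quantum maps \cite{NSZ}, and
extended the trace formula to long times \cite{long}. In all of these the
periodic orbit expression carries a semiclassical remainder. Exact formulas are
known for constant curvature and for linear maps \cite{exact}. Beyond these
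cases, a sum over complex orbits has been proposed formally \cite{Song}, and the
Stokes geometry of the H\'enon propagator has been studied \cite{Shudo}. We know
of no nonlinear chaotic map for which the local eigenvalues have been summed and
the product shown to be exact.

In this letter we do this for a class of maps which contains a standard test
case for semiclassical determinants, the H\'enon repeller \cite{CV}. The key
result is the product (\ref{SPD}), together with the statements (II) and (III)
below, which recover its factors from perturbation theory around real orbits.
Steepest descent for one fixed multiple integral is classical \cite{Pham}. The
new ingredient is an estimate which is uniform in the number of integrations,
and which lets us pass from traces to eigenvalues.

Let $W$ be a real polynomial of degree $d+1\ge3$. A particle kicked at integer
times by the potential $V=x^2-W$ has the Floquet operator
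$U=e^{-i\hat p^2/2\hbar}e^{-iV/\hbar}$ and the classical dynamics
\begin{equation}
x_{t+1}+x_{t-1}=W'(x_t). \label{map}
\end{equation}
We call $W$ a horseshoe if all bounded complex orbits of (\ref{map}) are real
and form a uniformly hyperbolic set. Our only assumption is the following.

\medskip\noindent
(H) {\em $W'$ has $d$ simple real zeros $c_1<\dots<c_d$, and $W/\tau$ is a
horseshoe for all $0<\tau\le1$.}

\medskip\noindent
It holds for all large multiples of a polynomial whose critical points are real
and simple \cite{AA}. For the H\'enon map $W=x^3/3-ax$, division by $\tau$ is
equivalent to $a\to a/\tau^2$. The nonwandering set of this map is hyperbolic
and conjugate to the full two-shift precisely for $a>a_c$ \cite{AI}, where
numerically $a_c\approx5.699$. The entropy is then $\log2$, and this implies
that there are no other bounded orbits in $\mathbb C^2$ \cite{BLS}. Hence (H)
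holds on the whole horseshoe locus $a>a_c$.

We use two facts about summation. Write $R_N[F]$ for $F$ minus the terms of
order less than $N$ of its asymptotic series $\sum F_k\hbar^k$. The
Nevanlinna--Sokal theorem \cite{Sokal} states that if $F$ is holomorphic in
$\Rea(1/\hbar)>1/\rho$ and satisfies there
\begin{equation}
|R_N[F]|\le C^{N+1}N!\,|\hbar|^N\qquad(N\ge0), \label{NS}
\end{equation}
then $B(s)=\sum F_ks^k/k!$ converges near $0$, continues along the positive
axis, and $F(\hbar)=\int_0^\infty e^{-y}B(\hbar y)\,dy$ for $0<\hbar<\rho$.
This is what we mean by the Borel sum.

The second fact is a composition rule. Let $F(\epsilon)$ take values in a Banach
space, with $\|R_N[F]\|\le(CN^\beta|\epsilon|)^N$ for $N\ge1$, and let $\Psi$ be
holomorphic and bounded on a ball around $F(0)$. Then $\Psi(F)$ obeys bounds of
the same form for small $\epsilon$, with constants depending only on these data.
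Indeed, the truncated series $F-R_N[F]$ stays in half the ball for all complex
$|\epsilon|\le cN^{-\beta}$. On half that disk, Cauchy's estimate bounds the
remainder of $\Psi(F-R_N[F])$, and the difference from $\Psi(F)$ is
$O(\|R_N[F]\|)$. For larger $|\epsilon|$ the claim follows from the resulting
bounds on the coefficients.

We begin with the exact determinant. Conjugation by $e^{ix^2/2\hbar}$ turns $U$
into
\[
(T\psi)(x)=(2\pi i\hbar)^{-1/2}\int e^{i[W(y)-xy]/\hbar}\psi(y)\,dy .
\]
Put $\epsilon=(i\hbar)^{1/2}$ and $e_j(x)=(x/\epsilon)^j/\sqrt{j!}$, so that
$e^{-ixy/\hbar}=\sum_je_j(x)e_j(y)$. The function $e^{iW/\hbar}$ decays in $d+1$
sectors at infinity, the valleys. If the integration runs along a contour
$\gamma$ joining two valleys, the matrix of $T$ in the basis $e_j$ is
\begin{equation}
M[W,\gamma]_{jl}=\frac1{\sqrt{2\pi}\,\epsilon}
\int_\gamma e_j(x)e_l(x)\,e^{-W(x)/\epsilon^2}dx . \label{matrix}
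\end{equation}
Suppose that $\gamma$ consists of two rays from the origin on which
$\Rea(W/\epsilon^2)\ge(\kappa|x|^2-B)/|\hbar|$, with $\kappa>1$. Since
$\Gamma(\frac{j+l+1}2)^2\le\pi j!\,l!$, the entries and the singular values
$\mathsf s_0\ge\mathsf s_1\ge\dots$ on $\ell^2$ satisfy
\begin{equation}
|M_{jl}|\le Ce^{B/|\hbar|}\kappa^{-(j+l)/2},\qquad
\mathsf s_j\le Ce^{B/|\hbar|}\kappa^{-j/2}. \label{sing}
\end{equation}
Any contour joining two valleys can be deformed into such rays, for any
$\kappa$, and the rays can be turned together with $\arg\hbar$. So $M[W,\gamma]$
is trace class and holomorphic in the sector
$\Sigma=\{|\arg\hbar|\le2\pi/3\}$, where (\ref{sing}) holds uniformly.

For $\hbar>0$ let $\gamma$ be the real axis with both ends tilted into the
adjacent valleys, and put
\[
M=M[W,\gamma],\qquad \Delta(z)=\det(1-zM).
\]
The zeros $z=e^{iE/\hbar}$ of this entire function are the resonances of $U$,
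with complex quasienergy $E$. To see this, let $\psi$ and $\chi$ be polynomials
times Gaussians, and put
$\hat\psi_j=(\sqrt{2\pi}\epsilon)^{-1}\int_\gamma e_j\psi e^{iW/\hbar}dx$. Then
\[
\int_{\mathbb R}\chi\,e^{iW/\hbar}\,T^{n+1}\psi\,dx
=\sqrt{2\pi}\,\epsilon\,\hat\chi^{T}M^n\hat\psi .
\]
This follows by inserting a factor $e^{-\eta x^2}$ at each step, tilting all
contours together, and letting $\eta\to0$. At a small tilting angle $\theta$ the
imaginary part of the action is at least $\theta(c\sum|x_t|^{d+1}-C)$, which
justifies the deformation. The generating function of these correlations is thus
proportional to $\hat\chi^T(1-zM)^{-1}\hat\psi$, and its poles are zeros of
$\Delta$. As the Gaussians widen, the vectors $\hat\psi$ approximate every column
of $M$. Hence every zero of $\Delta$ is a pole for some $\psi$ and $\chi$.

Let $\gamma_\sigma$ be the steepest descent path
$W-W(c_\sigma)\in i\mathbb R_+$ through $c_\sigma$, oriented so that it crosses
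$c_\sigma$ from left to right. All critical values of $W$ are real. On each
interval where $W$ is monotone, the branch of $W^{-1}$ therefore extends to the
upper half plane. Pushing the image of the interval to $i\infty$ replaces the
interval by the halves of the $\gamma_\sigma$ which start at its ends. This gives
\[
M=\sum_{\sigma=1}^dM_\sigma,\qquad M_\sigma=M[W,\gamma_\sigma].
\]
For a word $\sigma=\sigma_1\dots\sigma_n$, summation over the matrix indices
yields
\begin{equation}
\Tr M_{\sigma_n}\cdots M_{\sigma_1}=(2\pi i\hbar)^{-n/2}
\int_{\gamma_{\sigma_1}\times\dots\times\gamma_{\sigma_n}}e^{iS/\hbar}d^nx .
\label{word}
\end{equation}
Here $S$ is the value at $\tau=1$ of
$S^\tau=\sum_{t\in\mathbb Z/n}[W(x_t)-\tau x_tx_{t+1}]$. Looking at the site
where $|x_t|$ is largest we find
\begin{equation}
|\nabla S^\tau|\ge c\max_t|x_t|^d-C, \label{proper}
\end{equation}
with constants independent of $n$ and $\tau$. The critical points of $S^\tau$
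are therefore bounded, and by (H) they are real and nondegenerate for
$0\le\tau\le1$. They form $d^n$ smooth branches, starting at
$(c_{\sigma_1},\dots,c_{\sigma_n})$ and ending at the periodic points $x^\sigma$
of (\ref{map}). This labeling respects shifts and repetitions. Primitive cyclic
words are thus the primitive periodic orbits $p$, with period $n_p$, action $S_p$
and expanding multiplier $\Lambda_p$.

We define the local operator of $p$ and its determinant by
\[
L_p=e^{-iS_p/\hbar}M_{\sigma_{n_p}}\cdots M_{\sigma_1},\qquad
\Delta_p(w)=\det(1-wL_p)=\prod_m(1-we^{\lambda_{p,m}}),
\]
with the eigenvalues ordered by decreasing modulus. In
$\log\Delta=-\sum z^n\Tr M^n/n$ we expand $M^n$ into words and collect the
repetitions of each primitive word. This is Amitsur's identity \cite{Amitsur},
and a decomposition of this kind appears for the baker map in ref.~\cite{SV}. All
sums converge absolutely when $|z|\sum_\sigma\|M_\sigma\|_1<1$. We obtain:

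\medskip\noindent
(I) {\em Under} (H), {\em for every $\hbar>0$,
\begin{equation}
\Delta(z)=\prod_p\prod_m\left(1-e^{\lambda_{p,m}}e^{iS_p/\hbar}z^{n_p}\right).
\label{SPD}
\end{equation}
The product converges absolutely near $z=0$, and its cycle expansion in powers of
$z$ converges for all $z$.}

\medskip
So far the $\lambda_{p,m}$ are defined by global contours. The main task is to
show that they are the sums of the local perturbation series
\begin{equation}
\lambda_{p,m}\sim\sum_{\ell\ge0}\Big(\frac{i\hbar}2\Big)^\ell C^{(\ell)}_{p,m}
\label{series}
\end{equation}
of ref.~\cite{VR}. These series are characterized by the property that
$\sum_me^{r\lambda_{p,m}}$ reproduces, order by order, the saddle point expansion
of the $r$-th repetition of $p$, for every $r$ \cite{VR,BNF}.

We first show that (\ref{word}) contains a single saddle. For
$|\vartheta|<\pi/2$ let $J(\tau,\vartheta)$ be the unstable manifold of the
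critical point labeled $\sigma$ under the gradient flow
$\dot x=ie^{i\vartheta}\overline{\nabla S^\tau}$. On it $S^\tau$ exceeds its
critical value by $is$, where $s\in e^{i\vartheta}\mathbb R_+$, and
\[
\frac{dx}{d|s|}=X=ie^{i\vartheta}\,
\frac{\overline{\nabla S^\tau}}{|\nabla S^\tau|^2}.
\]
The flow meets no other critical point, because $\Ima S^\tau=\Rea s>0$ and all
critical values are real. For fixed $n$ and large $|s|$, (\ref{proper}) gives
$|x|^{d+1}\asymp|s|$ and $\|DX\|\le C/|s|$, while the derivatives of $X$ in $\tau$
and $\vartheta$ are bounded. By Gronwall's inequality, the first derivatives of
the resulting parametrization of $J$, including those in $\tau$ and $\vartheta$,
grow at most like a power of $|s|$. Since $S-S^\tau=O(|x|^2)$, the integrand
$e^{iS/\hbar}$ decays exponentially in $|s|$ for $\hbar>0$. By Stokes' theorem its
integral over $J(\tau,\vartheta)$ is independent of $\tau$ and $\vartheta$. The
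flow decouples at $\tau=\vartheta=0$, where $J$ is the contour in (\ref{word}).

Let $I_\sigma$ be the trace (\ref{word}) multiplied by $e^{-iS(x^\sigma)/\hbar}$.
Integrating over $J(1,\vartheta)$ and continuing in $\hbar$, we get
\begin{equation}
I_\sigma=\frac1{\Gamma(n/2)}\int_0^{e^{i\vartheta}\infty}e^{-s/\hbar}
\Big(\frac s\hbar\Big)^{n/2-1}b(s)\,\frac{ds}\hbar,\qquad
b(s)=\frac{\Gamma(n/2)\,s^{1-n/2}}{(2\pi i)^{n/2}}\int_{Z_s}\frac{d^nx}{ds},
\label{laplace}
\end{equation}
for $|\arg\hbar-\vartheta|<\pi/2$. Here $Z_s$ is the vanishing cycle in the level
set of $s$, and only its homology class matters \cite{Pham}. The two choices
$\vartheta=\pm\pi/4$ cover $\Sigma$.

A local determinant involves all repetitions of its orbit, so we need bounds on
$b$ which are uniform in $n$. They rest on the following inequality, in which
$|\cdot|$ is the Euclidean norm. For every $A$ there is $C_A$ such that, for all
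$n$ and all $x\in\mathbb C^n$,
\begin{equation}
|\nabla S(x)|\le A\quad\Longrightarrow\quad
|\Ima S(x)|\le C_A|\nabla S(x)|^2. \label{loj}
\end{equation}
To prove it, put $g=\nabla S(x)$ and $y=\Ima x$, both extended periodically in
$t$. By (\ref{proper}) the $x_t$ are bounded in terms of $A$. We have
\[
\Ima g_t=h_ty_t-y_{t+1}-y_{t-1},\qquad
h_t=\int_0^1\Rea W''(\Rea x_t+iuy_t)\,du .
\]
Let $\bar x$ be a bounded orbit, which is real by (H). Hyperbolicity implies that
the Jacobi operator with $W''(\bar x_t)$ in place of $h_t$ has an inverse whose
kernel is at most $C\theta^{|t-t'|}$, with $\theta<1$, uniformly in the orbit
\cite{AMB}. Suppose that $x$ is close to such an orbit within distance $L+1$ of
the site $t$. Apply this inverse to the equation satisfied by $y$ cut off at
distance $L$. The cutoff produces four boundary terms, each of weight at most
$C\theta^L$, and the difference $h-W''(\bar x)$ produces terms of small total
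weight. If we fix first $L$ and then the required closeness, we find
\begin{equation}
|y_t|\le C\sum_{|j|\le L'}|g_{t+j}|+\sum_jk_j|y_{t+j}|,\qquad
\sum_jk_j\le\frac12, \label{conv}
\end{equation}
for any $L'\ge L$, with $k_j\ge0$ independent of $t$. By compactness there are
$L'$ and $\delta>0$ such that the supposition is true whenever
$|g_{t+j}|\le\delta$ for all $|j|\le L'$. At the remaining sites (\ref{conv})
holds with a larger $C$, since $y_t$ is bounded. Taking $\ell^2$ norms over a
period gives $|y|\le C|g|$. Finally, $S(\Rea x)=S(x)-ig\cdot y+O(|y|^2)$ is real,
which proves (\ref{loj}).

We now bound $b$, with constants independent of $n$ and $\sigma$. The Hessian $H$
of $S$ at $x^\sigma$ is a periodic Jacobi operator of the above kind, so $H$ and
$H^{-1}$ are uniformly bounded. Write
$S(x^\sigma+u)-S(x^\sigma)=\frac12u\cdot H(u)u$, where $H(u)-H$ is diagonal and
of norm $O(|u|)$. On a ball of fixed radius the substitution
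$u'=(H^{-1}H(u))^{1/2}u$ turns this into $\frac12u'\cdot Hu'$. Diagonalizing $H$,
we obtain coordinates $x=\Phi(\omega)$ on a fixed ball, with $s=\sum\omega_j^2$
and $\|D\Phi\|\le C$. For $|s|$ up to a fixed $s_0$ we can take for $Z_s$ the
image of $\sqrt s$ times the real unit sphere. Then $b(s)$ is $(2i)^{-n/2}$ times
the average of $\det D\Phi$ over this sphere. Hence $b$ is holomorphic in
$|s|\le s_0$, with $|b|\le C^n$ and $b(0)=(\det H)^{-1/2}$. For the $r$-th
repetition of $p$, Hill's formula $\det H=\Lambda_p^r+\Lambda_p^{-r}-2$ gives
\begin{equation}
b(0)=\sum_{m\ge0}\left(e^{-i\pi\nu_p/2}|\Lambda_p|^{-1/2}\Lambda_p^{-m}\right)^r .
\label{gutz}
\end{equation}
The phase is fixed by continuity in $\tau$, so $\nu_p$ is the number of letters
of $p$ with $W''(c_{\sigma_t})<0$.

For $|s|\ge s_0$ we transport the sphere by $X$, with $\vartheta=\pm\pi/4$. Its
volume starts below $C^n/\Gamma(n/2)$ and has logarithmic growth rate at most
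$n\|DX\|$. By (\ref{proper}),
\[
\|DX\|\le\frac{C\|S''\|}{|\nabla S|^2}\le\frac{C(1+|\nabla S|)}{|\nabla S|^2}.
\]
On these rays $\Ima S=|s|/\sqrt2$. By (\ref{loj}), $|\nabla S|$ is therefore
bounded below and tends to infinity with $|s|$, uniformly in $n$. The form
$d^nx/ds$ is at most $1/|\nabla S|$ times the volume element. So for every
$\eta>0$ we have $|b(s)|\le C_\eta^ne^{\eta n|s|}$ on both rays. Together with the
bound in the disk, this shows that the $N$-th Taylor remainder of $b$ is at most
$C_\eta^{n+N}|s|^Ne^{\eta n|s|}$ there. Given $A$, we choose $\eta$ with
$2\eta A\le\cos(5\pi/12)$ and insert this bound in (\ref{laplace}). Using
$\Gamma(n/2+N)\le2^{n+N}N!\,\Gamma(n/2)$, we arrive at
\begin{equation}
|R_N[I_\sigma]|\le C_A^{\,n+N}N!\,|\hbar|^N\qquad
(\hbar\in\Sigma,\ n|\hbar|\le A,\ N\ge0). \label{gevrey}
\end{equation}
As $A$ is arbitrary, the trace formula
$\Tr M^n=\sum_\sigma e^{iS(x^\sigma)/\hbar}I_\sigma$ is exact for every $n$ and
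every $\hbar>0$, with each $I_\sigma$ the Borel sum of its saddle point series.

The bound (\ref{gevrey}) grows exponentially with $n$. By itself it controls
$\Delta_p(w)$ only for small $w$, far from the zeros. We remove this restriction
by combining it with (\ref{sing}). Fix $p$, let the constants depend on it, and
write $\Delta_p(w)=\sum_rQ_r(\hbar)w^r$. By (\ref{sing}) with $\kappa=4$, the
singular values of $L_p$ are at most $Ce^{B/|\hbar|}2^{-j}$, with new constants.
Since $|Q_r|$ is bounded by the trace norm of the $r$-th exterior power of $L_p$
\cite{Simon}, we have $|Q_r|\le C^re^{Br/|\hbar|}2^{-r(r-1)/2}$. With
$A=\max(1,10B)$ this gives
\begin{equation}
|Q_r|\le C^re^{-r^2/5}\qquad(\hbar\in\Sigma,\ r|\hbar|\ge A). \label{outer}
\end{equation}
On the other hand, $Q_r$ is a sum of at most $2^r$ products of traces $\Tr L_p^k$
of total degree $r$, with coefficients of modulus at most one. Bounds of the type
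(\ref{gevrey}) multiply at the cost of a factor $3$, because
$\sum_kk!(N-k)!\le3N!$. Therefore
\begin{equation}
|R_N[Q_r]|\le C^{r+N}N!\,|\hbar|^N \label{inner}
\end{equation}
for $r|\hbar|\le A$ and $r\ge1$. This extends to all of $\Sigma$ with a larger
$C$. For $r|\hbar|\ge A$ we estimate $Q_r$ by (\ref{outer}), and each term of its
series by $k!|\hbar|^k\le e^{1/|\hbar|}N!|\hbar|^N$.

In the truncated sector $r|\hbar|\le A$ we have $|Q_r|\le C^r$, and (\ref{outer})
holds on the outer arc. The harmonic function $\Rea(r\hbar/A)^{3/4}$ vanishes on
the sides of $\Sigma$ and is at most one on the arc. The maximum principle gives
\[
\log|Q_r|\le r\log C-\frac{r^2}5\Rea(r\hbar/A)^{3/4}.
\]
From now on let $\Rea\hbar\ge0$. This inequality and (\ref{outer}) imply
$|Q_r|\le C^rr^{-r/2}$ for $|\hbar|\ge r^{-3/2}$. Moreover (\ref{inner}) with
$N=r$ gives $|R_r[Q_r]|\le C^rr^{-r/2}(r^{3/2}|\hbar|)^r$. So the polynomial
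$Q_r-R_r[Q_r]$, of degree less than $r$, is at most $C^rr^{-r/2}$ on the half
circle $|\hbar|=r^{-3/2}$. By the Bernstein--Walsh inequality, passing to the
whole circle costs only another factor $C^r$. The coefficient of $\hbar^k$ in this
polynomial is thus at most $C^rr^{-r/2}r^{3k/2}$. It follows that
\begin{equation}
|R_N[Q_r]|\le C^rr^{-r/2}\,(r^{3/2}|\hbar|)^N\qquad(N\le r). \label{super}
\end{equation}
For $|\hbar|\ge r^{-3/2}$ this is seen by bounding $Q_r$ and the terms of order
$k<N$ separately. For smaller $|\hbar|$ one bounds $R_r[Q_r]$ and the terms of
order $N\le k<r$.

We sum over $r$, using (\ref{inner}) for $r\le6N$. For $r>6N$ we use
(\ref{super}), whose right side is then at most $C^rr^{-r/4}|\hbar|^N$. This
proves that $\Delta_p(w)$ satisfies (\ref{NS}) in the whole half plane
$\Rea\hbar>0$, uniformly for $w$ in any bounded set. By (\ref{gutz}) its limit at
$\hbar=0$ is the Gutzwiller--Voros factor
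\[
\prod_{m\ge0}\left(1-we^{-i\pi\nu_p/2}|\Lambda_p|^{-1/2}\Lambda_p^{-m}\right),
\]
whose zeros are simple and have distinct moduli. The logarithm of a simple zero is
a holomorphic functional of $\Delta_p$ in the supremum norm on a large disk. The
composition rule therefore gives (\ref{NS}) for $\lambda_{p,m}$ at small $\hbar$.
Its expansion is determined by the saddle point series of the traces $\Tr L_p^r$,
so it is (\ref{series}). We have proved our main result.

\medskip\noindent
(II) {\em Assume} (H). {\em For every orbit $p$, every $w\in\mathbb C$ and every
$\hbar>0$, the local determinant $\Delta_p(w)$ is the Borel sum of its saddle point
expansion. For every $p$ and $m$ the series} (\ref{series}) {\em is Borel summable,
and its sum is the exact $\lambda_{p,m}$ in} (\ref{SPD}) {\em for $0<\hbar<\hbar_{p,m}$,
with some $\hbar_{p,m}>0$.}

\medskip\noindent
In particular the resonances at any $\hbar>0$ are determined exactly by
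perturbation theory around the real periodic orbits. The second part of (II) is an
analogue, for hyperbolic orbits, of the summability of anharmonic oscillator
levels \cite{GGS}.

In applications one wants to insert the sums of (\ref{series}) directly into the
zeta functions
\begin{equation}
\zeta_m^{-1}(z)=\prod_p\left(1-e^{\lambda_{p,m}}e^{iS_p/\hbar}z^{n_p}\right).
\label{zeta}
\end{equation}
This requires a threshold $\hbar_{p,m}$ which is independent of $p$. We establish
one for the H\'enon map with $a>8+4\sqrt2\approx13.66$, a range which contains the
value $a=20$ used in ref.~\cite{CV}. In what follows no constant depends on the
orbit.

Bounded orbits satisfy $|x_t|\le1+\sqrt{1+a}$, and hence
$x_t^2\ge a-2-2\sqrt{1+a}>4$. The sign of $x_t$ is its symbol. Put
$W_t(u)=x_tu^2+u^3/3$ and $K_t=M[W_t,\gamma_{\sigma_t}-x_t]$. Shifting the variables
in (\ref{word}) by the orbit shows that the powers of $K_{n_p}\cdots K_1$ and of
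$L_p$ have the same traces. The two operators thus have the same nonzero
eigenvalues.

Let $\varphi=\arg\hbar\in[-\pi/2,\pi/2]$. For $x_t>0$ we deform the contour into
the two rays
\[
\arg u=\frac\pi6+\frac\varphi3,\qquad \arg u=\frac{4\pi}3+\frac\varphi3+\eta,
\]
with a small $\eta>0$. They lie in the two valleys joined by $\gamma_{\sigma_t}$,
and on them $\Ima(e^{-i\varphi}u^3)>0$ and
$\Ima(e^{-i\varphi}u^2)\ge(\frac12-2\eta)|u|^2$. For $x_t<0$ we reflect the rays
belonging to $-\varphi$ in the imaginary axis. We choose $\eta$ so that
$\kappa=(\frac12-2\eta)\inf|x_t|>1$. With $u=\epsilon\xi$ we then have
\[
(K_t)_{jl}=\frac1{\sqrt{2\pi j!\,l!}}\int\xi^{j+l}e^{-x_t\xi^2-\epsilon\xi^3/3}d\xi,
\qquad \Rea x_t\xi^2\ge\kappa|\xi|^2,\quad\Rea\epsilon\xi^3\ge0 .
\]
Hence (\ref{sing}) holds for $K_t$ with $B=0$. The $N$-th Taylor remainder of
$e^{-\epsilon\xi^3/3}$ is at most $|\epsilon\xi^3/3|^N/N!$. Absorbing $|\xi|^{3N}$
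into a slight decrease of $\kappa$, we obtain for the expansion in powers of
$\epsilon$
\begin{equation}
\|R_N[K_t]\|\le(C\sqrt N|\epsilon|)^N\qquad(N\ge1). \label{Kgev}
\end{equation}

At $\epsilon=0$ the problem is Gaussian. We identify $\ell^2$ with the Fock space
having the orthonormal basis $\xi^j/\sqrt{j!}$. Let $\alpha_t$ be the periodic
solution of $\alpha_{t+1}=1/(2x_t-\alpha_t)$ with $|\alpha_t|\le1/3$. Its product
over a period is $1/\Lambda_p$. The operator $K_t(0)$ has the integral kernel
$e^{\xi\xi'-x_t\xi^2}/\sqrt{2\pi}$, so
\begin{equation}
K_t(0):\ \xi^je^{\alpha_t\xi^2/2}\longmapsto
\alpha_{t+1}^{\,j+1/2}\,(\xi^j+\text{lower powers})\,e^{\alpha_{t+1}\xi^2/2}.
\label{flag}
\end{equation}
It maps the span $E_t^m$ of these functions with $j\le m$ onto $E_{t+1}^m$. We claim
that on the quotient by $E_t^m$ the product of $k$ consecutive factors has norm at
most $C_m|P|^{m+3/2}$, where $P=\alpha_{t+1}\cdots\alpha_{t+k}$.

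The product sends $e^{\xi\xi'}$, regarded as a function of $\xi$, to
\[
D^{-1/2}\exp\left(\tfrac12\tilde\alpha\xi^2+\xi\xi'/D+\tfrac12\alpha'\xi'^2\right).
\]
Here $D$ is the determinant of the $k\times k$ Jacobi matrix with diagonal
$2x_t,\dots,2x_{t+k-1}$, and $\tilde\alpha,\alpha'$ are the two diagonal corner
entries of its inverse, of modulus at most $1/3$. The number $\tilde\alpha$ is the
last term of the solution of the above recursion started from $\tilde\alpha_t=0$,
and $1/D=\tilde\alpha_{t+1}\cdots\tilde\alpha_{t+k}$. From
$\alpha_{j+1}-\tilde\alpha_{j+1}=(\alpha_j-\tilde\alpha_j)\alpha_{j+1}\tilde\alpha_{j+1}$
we get $DP\asymp1$ and $\tilde\alpha-\alpha_{t+k}=O(P^2)$. The kernel is therefore
the value at $\theta=P$ of
\[
D^{-1/2}\exp\left(\tfrac12\alpha_{t+k}\xi^2+\tfrac12\alpha'\xi'^2
+O(1)\,\theta^2\xi^2+O(1)\,\theta\xi\xi'\right).
\]
For complex $\theta$ in a fixed small disk its Fock norm in $(\xi,\xi')$, which is
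the Hilbert--Schmidt norm, is $O(|P|^{1/2})$. The Taylor polynomial of degree $m$ in
$\theta$ has range in $E_{t+k}^m$, and Cauchy's estimate bounds the rest by
$C_m|P|^{m+3/2}$ for large $k$. For bounded $k$ the claim is trivial.

To perturb uniformly in the period we use a weighted shift, as in
ref.~\cite{Mather}. On the direct sum of $n_p$ copies of $\ell^2$ define
$({\bf K}g)_{t+1}=\alpha_{t+1}^{-m-1/2}K_tg_t$. Its eigenvalues are the $n_p$-th
roots of $e^{\lambda_{p,j}-C^{(0)}_{p,m}}$, $j\ge0$. At $\epsilon=0$ it is block
triangular with respect to the flag $E^0\subset\dots\subset E^m$, with bounded
entries. By (\ref{flag}), the diagonal blocks of level $j<m$ have inverses whose
$k$-th powers are $O(3^{-k})$, and the block of level $m$ is boundedly similar to the
cyclic shift. By the claim, the $k$-th power of the quotient block is $O(3^{-k})$.
The resolvent of ${\bf K}$ is thus bounded on the circles of radii $1/2$ and $2$,
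uniformly in $p$.

This remains true as long as $\sup_t\|K_t-K_t(0)\|$ is less than some $\delta_m>0$.
The spectral projector $\Pi$ of the annulus between the circles is then a bounded
holomorphic function of the $K_t$. It is block diagonal, because conjugation by
${\rm diag}(e^{2\pi it/n_p})$ only multiplies ${\bf K}$ by a phase. By continuity its
blocks $\Pi_t$ have rank one, and exactly $mn_p$ eigenvalues lie outside the annulus
on the outer side. Let $g_t$ be a unit vector in the range of $\Pi_t(0)$, and define
$\mu_t$ by
\[
\alpha_{t+1}^{-m-1/2}K_t\Pi_tg_t=\mu_t\,\Pi_{t+1}g_{t+1}.
\]
The resolvent bound keeps $|\mu_t(0)|$ bounded above and below. After decreasing
$\delta_m$ we therefore have
\[
\lambda_{p,m}=C^{(0)}_{p,m}+\sum_{t=1}^{n_p}\log\frac{\mu_t}{\mu_t(0)},
\]
where each term is a uniformly bounded holomorphic functional on a ball of fixed
radius. We apply the composition rule to (\ref{Kgev}). By (II) the sum contains only
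even powers of $\epsilon$, so
\begin{equation}
|R_N[\lambda_{p,m}]|\le n_p\,C_m^NN!\,|\hbar|^N\qquad
(N\ge1,\ \Rea\hbar>0,\ |\hbar|<\hbar_m). \label{uniform}
\end{equation}

It remains to control large $m$. For $\hbar>0$, the Horn and Weyl inequalities
\cite{Simon} and (\ref{sing}) with $B=0$ give
$|e^{\lambda_{p,m}}|\le(C\kappa^{-m/4})^{n_p}$. Let $\rho_{m_0}$ be the radius of
convergence of the classical series $\sum_nz^n\sum|\Lambda|^{-m_0-1/2}$, where the
inner sum runs over the points of period dividing $n$ and $\Lambda$ is their $n$-step
multiplier. Note that $\rho_{m_0}\ge3^{m_0+1/2}/2$. Given $\rho<\rho_{m_0}$, choose
$m_1\ge m_0$ with $2\rho C\kappa^{-m_1/4}<1$. The logarithm of the part of
(\ref{SPD}) with $m\ge m_1$ then converges absolutely for $|z|\le\rho$. For the
finitely many $m_0\le m<m_1$, (\ref{uniform}) gives
$|e^{\lambda_{p,m}}|\le e^{C\hbar n_p}|\Lambda_p|^{-m-1/2}$, so the same is true of
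these factors when $\hbar$ is small. We conclude:

\medskip\noindent
(III) {\em For the H\'enon map with $a>8+4\sqrt2$, each $\lambda_{p,m}$ is the Borel
sum of} (\ref{series}) {\em for $0<\hbar<\hbar_m$, with $\hbar_m$ independent of $p$.
For any $m_0\ge0$, any $\rho<\rho_{m_0}$ and all sufficiently small $\hbar>0$,
\begin{equation}
\Delta(z)=e^{F(z)}\prod_{m<m_0}\zeta_m^{-1}(z)\qquad(|z|<\rho), \label{finite}
\end{equation}
with $F$ holomorphic. The cycle expansion of this finite product of Borel summed zeta
functions converges in $|z|<\rho$, and its zeros there are exactly the resonances,
with multiplicity.}

\medskip
As an illustration we give the first correction for the two fixed points
$x=1\pm\sqrt{1+a}$, where $\Lambda+\Lambda^{-1}=2x$. The propagator of the $n$-th
repetition is
$G_t=(\Lambda^{-t}+\Lambda^{t-n})/[(\Lambda-\Lambda^{-1})(1-\Lambda^{-n})]$, for
$0\le t<n$. The two diagrams of order $\hbar$ give the relative correction
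$i\hbar n\sum_t(\frac12G_0^2G_t+\frac13G_t^3)$. Summing the geometric series and
comparing powers of $\Lambda^{-n}$ with $\sum_me^{n\lambda_m}$, we find
\[
C^{(1)}_m=\frac{A_1+\frac23A_3+(3A_1+A_3)\,m(m+1)}{(\Lambda-\Lambda^{-1})^3},\qquad
A_j=\frac{\Lambda^j+1}{\Lambda^j-1}.
\]
This can be checked against the first trace, which is known in closed form:
\[
\Tr M=\sqrt{\frac{2\pi}{i\hbar}}\;\hbar^{1/3}e^{-i(a+2/3)/\hbar}\,
{\rm Ai}\left(-(1+a)\hbar^{-2/3}\right).
\]
Averaging $\frac12i\hbar C_m^{(1)}$ with the weights $\Lambda^{-m}$ gives
$\pm5i\hbar/[48(1+a)^{3/2}]$, which is the first correction in the two oscillating
parts of the Airy function. The full Airy series diverges for every $\hbar\ne0$, so
the Borel summation cannot be omitted even for the shortest orbits.

Our proofs concern kicked maps with one degree of freedom, and the absence of complex
bounded orbits is essential in (\ref{loj}). They do not cover billiards, where
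creeping waves also contribute. For $a_c<a\le8+4\sqrt2$ the statements (I) and (II)
hold, but we have not shown that the threshold $\hbar_{p,m}$ can be chosen
independently of the orbit.

\end{document}
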